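\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\RZ}{\mathbb{R}\mathcal{Z}}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Torsion of small covers and pullbacks from the simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi, Jang and Yoon proved that a small cover is a pullback from the simplex exactly when its third integral cohomology group is torsion-free.
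We show that in dimension $n$ any one degree between $2$ and $n-1$ gives such a test, with twisted coefficients in even degrees.
We then bound from below the torsion of the small covers that are not pullbacks.
For aspherical small covers the bounds are sharp in every degree: for instance, there are at least $n-2$ summands $\Z_2$ in degree three, and at least $2^{n-3}$ in all odd degrees together.
For arbitrary small covers we obtain a bound that is sharp up to an absolute constant.
All results hold over doubly Cohen--Macaulay complexes, shellable or not.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{small cover}, in the sense of Davis and Januszkiewicz~\cite{DJ}, is a closed $n$-manifold on which $\Z_2^n$ acts locally standardly with a simple polytope as quotient.
It is encoded by the simplicial sphere $K$ dual to the polytope, with vertex set $[m]=\{1,\dots,m\}$, and by a \emph{characteristic map}
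\[
\lambda\colon [m]\longrightarrow \Z_2^n,
\]
which sends the vertices of each face of $K$ to linearly independent vectors.
The same data define a \emph{real toric space} $M=M(K,\lambda)$ for any complex $K$ of dimension $n-1$.

The mod~$2$ cohomology ring of $M$ is known when $K$ is Cohen--Macaulay~\cite{DJ}, and the cohomology away from the prime $2$ was determined in~\cite{ST,CP}.
Cai and Choi~\cite{CC} expressed the integral groups through full subcomplexes of $K$ when $K$ is shellable.
Fan~\cite{Fan} extended their formula to PL spheres and conjectured it for Cohen--Macaulay complexes.

Two classes of small covers have been characterized by their torsion.
One calls $M$ a \emph{pullback from the linear model} if the image of $\lambda$ is a basis.
This happens precisely when $H^*(M;\Z)$ is torsion-free~\cite{DJ,CCP}.
One calls $M$ a \emph{pullback from the simplex} if, for some basis $e_1,\dots,e_n$, the image of $\lambda$ lies in
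\[
\{e_1,\dots,e_n,\ e_1+\dots+e_n\}.
\]
There is then a natural map $M\to\RP^n$, and we write $\tau\in H^1(M;\Z_2)$ for the pullback of the generator.
Choi, Jang and Yoon~\cite[Theorem~1.1]{CJY} proved, for shellable spheres $K$, that $M$ is a pullback from the simplex if and only if $H^3(M;\Z)$ is torsion-free, if and only if $H^{\odd}(M;\Z)$ is torsion-free.
They also gave equivalent conditions on $\Sq^1$ and on Betti numbers.
Each of their conditions concerns either the lowest possible degree or all degrees of one parity, and for a space that is not a pullback they guarantee only one torsion summand, in degree three.

In this paper we determine in which degrees such a space has torsion, and how much it must have.
Throughout, $n\ge3$ and $M=M(K,\lambda)$, where $K$ is a doubly Cohen--Macaulay complex of dimension $n-1$.
This covers all small covers, and all triangulated spheres $K$, whether PL or not.
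For $\alpha\in H^1(M;\Z_2)$, let $\Z_\alpha$ be the integers twisted by $\alpha$, and let $b^i_\alpha(M)$ be the rank of $H^i(M;\Z_\alpha)$.
The mod~$2$ Betti numbers are denoted by $b^i_{\Z_2}(M)$.

\begin{theorem}\label{thm:main}
Fix one integer $q$ with $1\le q\le n-2$ and one class $\alpha\in H^1(M;\Z_2)$.
The following conditions are equivalent.
\begin{enumerate}
\item\label{m1} $M$ is a pullback from the simplex and $\alpha=q\tau$;
\item\label{m2} $H^{q+1}(M;\Z_\alpha)$ is torsion-free;
\item\label{m3} $H^{q+1}(M;\Z_\alpha)$ has no direct summand $\Z_2$;
\item\label{m4} $\Sq^1x=\alpha x$ for all $x\in H^q(M;\Z_2)$; and
\item\label{m5} $\sum_{i=0}^q(-1)^i\,b^i_\alpha(M)=\sum_{i=0}^q(-1)^i\,b^i_{\Z_2}(M)$.
\end{enumerate}
They are also equivalent when $n=3$, $q=2$ and $\alpha=0$.
\end{theorem}

The case $q=2$, $\alpha=0$, together with Proposition~\ref{prop:free}, recovers the theorem of~\cite{CJY}.
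For untwisted coefficients, only three patterns can occur.

\begin{corollary}\label{cor:main}
Among the groups $H^j(M;\Z)$ with $2\le j\le n-1$, those with torsion are
\begin{enumerate}
\item none, if $M$ is a pullback from the linear model;
\item those with $j$ even, if $M$ is any other pullback from the simplex; and
\item all of them, otherwise.
\end{enumerate}
Each of these groups that has torsion has a direct summand $\Z_2$.
\end{corollary}

We turn to the amount of torsion.
Let $\nu^j(M)$ be the number of summands $\Z_2$ in the primary decomposition of $H^j(M;\Z)$.
A \emph{missing face} of $K$ is a minimal nonface, and $K$ is \emph{flag} if every missing face has two vertices.
A small cover is aspherical exactly when $K$ is flag~\cite{DJS}.
For $1\le a\le n-1$, let $M_a$ be the mapping torus of the map of $(S^1)^{n-1}$ that conjugates $a$ coordinates; thus $M_1$ is the product of the Klein bottle and a torus.
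This is an aspherical small cover, it is not a pullback from the simplex if $a\le n-2$, and
\[
\nu^{q+1}(M_a)=\kappa_q(a):=\sum_{i\ \mathrm{odd}}\binom ai\binom{n-1-a}{q-i};
\]
see Example~\ref{ex:Klein}.
These manifolds are extremal.

\begin{theorem}\label{thm:flag}
Suppose that $K$ is flag and that $M$ is not a pullback from the simplex.
Then there are real numbers $p_1,\dots,p_{n-2}\ge0$ with sum $1$ such that
\[
\nu^{q+1}(M)\ \ge\ \sum_{a=1}^{n-2}p_a\,\nu^{q+1}(M_a)\qquad\text{for all }q.
\]
In particular, the following bounds hold, and each is attained by some $M_a$.
\begin{enumerate}
\item\label{f1} $\nu^{q+1}(M)\ge\min_{1\le a\le n-2}\kappa_q(a)$ for every $q\geq 1$;
\item\label{f2} $\nu^3(M)\ge n-2$; and
\item\label{f3} $H^{\odd}(M;\Z)$ has at least $2^{n-3}$ summands $\Z_2$.
\end{enumerate}
The minimum in \eqref{f1} is at least $\binom{n-3}{q-1}$, and it equals $\binom{n-2}{q-1}$ if $2q<n-1$.
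\end{theorem}

For general $K$, the size of the missing faces governs the answer.

\begin{theorem}\label{thm:missing}
Suppose that every missing face of $K$ has at most $k+1$ vertices, and write $n-1=sk+r$ with $0\le r<k$.
If $M$ is not a pullback from the simplex, then $H^{\odd}(M;\Z)$ has at least
\[
\tfrac19\,(k+1)^s(r+1)
\]
summands $\Z_2$.
For all $1\le k\le n-1$, this is optimal up to the factor $\frac19$.
\end{theorem}

The closest antecedents of Theorems~\ref{thm:flag} and~\ref{thm:missing} known to us are lower bounds for the $h$-vector, which lists the mod~$2$ Betti numbers of $M$.
They are due to Athanasiadis~\cite{Ath} for flag complexes, and to Goff, Klee and Novik~\cite{GKN}, following Nevo~\cite{Nevo}, for complexes without large missing faces.
We borrow from them the idea of an induction along missing faces.
Their bounds do not force any torsion, since they apply equally to pullbacks from the linear model.
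The additional step here is to average a rank inequality over the orderings of a missing face, which reduces the problem to a single face of codimension one.

Section~\ref{sec:Sq} proves the equivalence of \eqref{m1} and \eqref{m4} in Theorem~\ref{thm:main}.
Section~\ref{sec:free} completes the proof of that theorem and of Corollary~\ref{cor:main}, without using the formula of Cai and Choi.
Section~\ref{sec:rank} contains the proofs of Theorems~\ref{thm:flag} and~\ref{thm:missing}, and the examples showing sharpness.

\section{Preliminaries}\label{sec:pre}

\subsection{Real toric spaces}
We identify elements of $\Z_2^m$ with subsets of $[m]$, and we write $K_\omega$ for the full subcomplex on $\omega\subset[m]$.
A \emph{ridge} is a face with $n-1$ vertices.
The star of a face $\sigma$ is $\st_K\sigma=\{\eta\mid \eta\cup\sigma\in K\}$.

We call $K$ \emph{Cohen--Macaulay} if $\widetilde H_i(\lk_K\sigma;\Z)=0$ for all $\sigma\in K$ and $i<n-1-|\sigma|$.
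It is \emph{doubly Cohen--Macaulay}~\cite{Bac} if, in addition, the deletion $K\setminus u$ is Cohen--Macaulay of dimension $n-1$ for every vertex $u$.
Homology spheres have this property.
A Cohen--Macaulay complex is pure, any two of its facets are joined by a chain of facets in which consecutive ones share a ridge, and its stars are Cohen--Macaulay of the same dimension.
See~\cite[Chapters~II and~III]{Sta} for these facts.

The real moment-angle complex $\RZ_K$ is the cubical subcomplex of $[-1,1]^m$ consisting of the points $x$ for which $\{j\mid |x_j|<1\}$ is a face of $K$.
Let $G$ be the kernel of the linear map $\Z_2^m\to\Z_2^n$ defined by $\lambda$.
It acts on $\RZ_K$ by changing signs, it permutes the cells freely, and $M=\RZ_K/G$.

Let $\theta_1,\dots,\theta_n$ be the linear forms $\theta_i=\sum_j\lambda(j)_i\,v_j$.
They form a regular sequence in the face ring $\Z_2[L]$ of every Cohen--Macaulay subcomplex $L\subset K$ of dimension $n-1$~\cite[Chapter~III]{Sta}.

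\begin{theorem}[{\cite[Theorem~5.12]{DJ}}]
The ring $A:=H^*(M;\Z_2)$ is isomorphic to $\Z_2[K]/(\theta_1,\dots,\theta_n)$.
The generator $v_j\in A^1$ corresponds to the double cover defined by the $j$th coordinate character of $G$.
\end{theorem}

For $\omega\subset[m]$, put
\[
v_\omega=\prod_{j\in\omega}v_j,\qquad \ell_\omega=\sum_{j\in\omega}v_j,\qquad\text{so that}\qquad \Sq^1v_\omega=\ell_\omega v_\omega .
\]
We have $A^1=\Hom(G,\Z_2)$, with $\ell_\omega(g)=|\omega\cap g| \bmod 2$.
Since $\lambda$ is linearly independent on each face,
\begin{equation}\label{eq:span}
\text{for every $\sigma\in K$, the space $A^1$ is spanned by the $v_j$ with $j\notin\sigma$.}
\end{equation}

\subsection{Twisted coefficients}
For $\alpha\in A^1$, the cellular cochain complex $C^*(M;\Z_\alpha)$ consists of the integral cochains $f$ on $\RZ_K$ with $g^*f=(-1)^{\alpha(g)}f$ for all $g\in G$.
Its reduction mod $2$ is $C^*(M;\Z_2)$.

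We use a twisted form of the cochains of~\cite{CP} and~\cite{Fan}.
On $[-1,1]$, let $y$ be the $0$-cochain with $y(\pm1)=\pm1$, and let $z$ be the $1$-cochain with $dy=2z$.
For $\sigma\in K_\omega$, let $f_{\sigma,\omega}$ be the restriction to $\RZ_K$ of the cross product whose $j$th factor is $z$ for $j\in\sigma$, is $y$ for $j\in\omega\setminus\sigma$, and is $1$ otherwise.
The reflection of $[-1,1]$ negates $y$ and $z$.
Hence $f_{\sigma,\omega}\in C^{|\sigma|}(M;\Z_{\ell_\omega})$, and
\begin{equation}\label{eq:d}
df_{\sigma,\omega}=2\sum_{j\notin\sigma,\ \sigma\cup\{j\}\in K_\omega}\pm f_{\sigma\cup\{j\},\omega},
\end{equation}
with the signs of the simplicial coboundary.
Modulo $2$, the cochain $f_{\{j\},\omega}$ counts the edges of a path in the $j$th direction.
On a path from a vertex $x$ to $gx$ this count has the parity of the $j$th coordinate of $g$, so $f_{\{j\},\omega}$ reduces to a cocycle representing $v_j$.

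The next lemma is standard; for $\alpha=0$, part \eqref{t3} is the formula of~\cite{ST,CP}.

\begin{lemma}\label{lem:twisted}
Let $\alpha\in A^1$ and $q\ge0$.
\begin{enumerate}
\item\label{t1} The number of summands $\Z_2$ of $H^{q+1}(M;\Z_\alpha)$ is the rank of the map $\Sq^1+\alpha\colon A^q\to A^{q+1}$.
\item\label{t2} The number of its cyclic summands of order a power of $2$ is
\[
\sum_{i=0}^q(-1)^{q-i}\bigl(b^i_{\Z_2}(M)-b^i_\alpha(M)\bigr).
\]
\item\label{t3} $H^{q+1}(M;\Z_\alpha)\otimes\Z[\frac12]\cong\bigoplus_{\omega:\,\ell_\omega=\alpha}\widetilde H^q(K_\omega;\Z)\otimes\Z[\frac12]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d_\alpha\colon A^q\to A^{q+1}$ be the reduction mod $2$ of the Bockstein of the sequence $0\to\Z_\alpha\to\Z_\alpha\to\Z_2\to0$.
The Leibniz rule gives $d_\alpha(x)=d_\alpha(1)x+\Sq^1x$, and \eqref{eq:d} with $\sigma=\emptyset$ gives $d_\alpha(1)=\alpha$.
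The complex $C^*(M;\Z_\alpha)$ is a direct sum of complexes $\Z$ and $\Z\xrightarrow{e}\Z$, and $d_\alpha$ is nonzero on a summand exactly when $e\equiv2\pmod4$.
This proves \eqref{t1}.

If $\mu^i$ is the number of cyclic $2$-primary summands of $H^i(M;\Z_\alpha)$, the same decomposition gives $b^i_{\Z_2}(M)-b^i_\alpha(M)=\mu^i+\mu^{i+1}$.
As $\mu^0=0$, part \eqref{t2} follows.

After $2$ is inverted, the $f_{\sigma,\omega}$ form a basis of the cochains of $\RZ_K$, so those with $\ell_\omega=\alpha$ form a basis of the twisted cochains.
Now \eqref{t3} follows from \eqref{eq:d}.
\end{proof}

\subsection{Pullbacks from the simplex}
Call a subset of $\Z_2^n$ a \emph{frame} if it consists of a basis and the sum of that basis.
Any $n$ elements of a frame form a basis and determine the frame.
Suppose that the image of $\lambda$ lies in a frame.
Numbering the elements of the frame gives a coloring $c\colon[m]\to[n+1]$ in which adjacent vertices have different colors.
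The sets $\omega$ with $\ell_\omega=0$ are the sets $c^{-1}(\chi)$ with $|\chi|$ even.
Hence the class $\tau=\ell_{c^{-1}(i)}$ does not depend on $i$, and
\begin{equation}\label{eq:coset}
\ell_\omega=q\tau\iff \omega=c^{-1}(\chi)\text{ for some }\chi\subset[n+1]\text{ with }|\chi|\equiv q\pmod 2 .
\end{equation}
In particular, $\tau=0$ if and only if some color is unused, that is, if and only if $M$ is a pullback from the linear model.
Taking $i=c(j)$ gives, as in~\cite[Lemma~3.2]{CJY},
\begin{equation}\label{eq:tau}
v_j^2=\tau v_j,\qquad\text{and hence}\qquad \Sq^1x=q\tau x\quad\text{for }x\in A^q.
\end{equation}

\section{The twisted first Steenrod square}\label{sec:Sq}

As in~\cite[Theorem~3.3]{CJY}, we test $\Sq^1$ on pairs of adjacent facets.
A \emph{wall} is a pair of distinct facets $\rho\cup\{p\}$ and $\rho\cup\{p'\}$.
Both $\lambda(p)$ and $\lambda(p')$ lie outside the hyperplane spanned by $\lambda(\rho)$, so there is a unique $S\subset\rho$ such that
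\[
g:=S\cup\{p,p'\}\in G.
\]
We denote the wall by $(\rho,S,g)$, and call it \emph{mixed} if $\emptyset\ne S\ne\rho$.

The following lemma replaces Poincar\'e duality.
The injectivity used in its proof is well known; see, for instance,~\cite{Swa}.

\begin{lemma}\label{lem:functional}
For every wall $(\rho,S,g)$ there is a linear map $\phi\colon A^n\to\Z_2$ such that $\phi(v_\rho\ell)=\ell(g)$ for all $\ell\in A^1$.
\end{lemma}

\begin{proof}
Put $A_\sigma=\Z_2[\st_K\sigma]/(\theta_1,\dots,\theta_n)$, so that $A_\emptyset=A$.
For a face $\sigma\cup\{u\}$ with $u\notin\sigma$ there is an exact sequence
\[
0\longrightarrow\Z_2[\st_K(\sigma\cup\{u\})]\xrightarrow{\ v_u\ }\Z_2[\st_K\sigma]\longrightarrow\Z_2[\st_{K\setminus u}\sigma]\longrightarrow0.
\]
The complex $\st_{K\setminus u}\sigma$ is Cohen--Macaulay of dimension $n-1$, so the $\theta_i$ form a regular sequence on the last term.
The sequence therefore stays exact modulo the $\theta_i$, and $v_u\colon A_{\sigma\cup\{u\}}\to A_\sigma$ is injective.
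By iteration, $v_\rho\colon A^1_\rho\to A^n$ is injective.
Since $g\in G$ consists of vertices of $\st_K\rho$, evaluation at $g$ factors through $A^1\to A^1_\rho$.
Extend the resulting functional from $v_\rho A^1_\rho$ to $A^n$.
\end{proof}

\begin{lemma}\label{lem:walls}
\leavevmode
\begin{enumerate}
\item\label{w1} If $M$ is not a pullback from the simplex, then some wall is mixed.
\item\label{w2} If $\ell\in A^1$ is nonzero, then $\ell(g)=1$ for some wall $(\rho,S,g)$, and $\ell A^q\neq0$ for $0\le q\le n-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $S=\emptyset$ or $S=\rho$, the two facets of the wall determine the same frame.
If this holds for all walls, then all facets determine the same frame, by connectivity.
This proves \eqref{w1}.

For \eqref{w2}, use \eqref{eq:span} to write $\ell=\ell_\omega$ with $\omega$ disjoint from some facet.
If $\ell(g)=0$ for a wall and $\omega$ misses one of its two facets, then $\omega$ misses the other.
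So if $\ell(g)=0$ for all walls, then $\omega=\emptyset$, a contradiction.
For a wall with $\ell(g)=1$, Lemma~\ref{lem:functional} gives $\ell v_\rho\ne0$.
Hence $\ell v_T\ne0$ for all $T\subset\rho$.
\end{proof}

\begin{theorem}\label{thm:Sq}
Let $1\le q\le n-2$ and $\alpha\in A^1$, or let $(n,q,\alpha)=(3,2,0)$.
Then $\Sq^1+\alpha$ vanishes on $A^q$ if and only if $M$ is a pullback from the simplex and $\alpha=q\tau$.
\end{theorem}

\begin{proof}
Sufficiency is \eqref{eq:tau}.
Suppose that $\Sq^1+\alpha$ vanishes on $A^q$.
Take a wall $(\rho,S,g)$, and $\phi$ as in Lemma~\ref{lem:functional}.
For every $T\subset\rho$ with $|T|=q$,
\[
0=\phi\bigl((\Sq^1v_T+\alpha v_T)\,v_{\rho\setminus T}\bigr)=\phi\bigl(v_\rho(\ell_T+\alpha)\bigr)=|T\cap S|+\alpha(g)\quad\text{in }\Z_2 .
\]
Assume that the wall is mixed, and pick $u\in S$ and $u'\in\rho\setminus S$.
If $q\le n-2$, choose $T_0\subset\rho\setminus\{u,u'\}$ with $q-1$ elements.
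The sets $T_0\cup\{u\}$ and $T_0\cup\{u'\}$ meet $S$ with different parities, which is impossible.
If $(n,q,\alpha)=(3,2,0)$, then $T=\{u,u'\}$ gives a contradiction.

Thus no wall is mixed, and $M$ is a pullback from the simplex by Lemma~\ref{lem:walls}\eqref{w1}.
By \eqref{eq:tau}, the class $q\tau+\alpha$ annihilates $A^q$, so it is zero by Lemma~\ref{lem:walls}\eqref{w2}.
\end{proof}

\section{Torsion-freeness in a single degree}\label{sec:free}

To exclude odd torsion without a shelling, we adapt the rank-selection argument for balanced complexes; compare~\cite[Section~III.4]{Sta}.
Say that a complex $L$ has \emph{depth at least $d$} if $\widetilde H_i(\lk_L\sigma;\Z)=0$ for all $\sigma\in L$ and $i<d-1-|\sigma|$.

\begin{lemma}\label{lem:depth}
If $L$ has depth at least $d$, and $I$ is a set of pairwise nonadjacent vertices, then the deletion $L\setminus I$ has depth at least $d-1$.
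\end{lemma}

\begin{proof}
Let $\sigma\in L\setminus I$ and $L'=\lk_L\sigma$, so that $\lk_{L\setminus I}\sigma=L'\setminus I$.
Every face of $L'$ has at most one vertex in $I$.
Therefore
\[
H_{i+1}(L',L'\setminus I;\Z)\cong\bigoplus_u\widetilde H_i\bigl(\lk_L(\sigma\cup\{u\});\Z\bigr),
\]
where $u$ runs over the vertices of $L'$ in $I$.
For $i<d-2-|\sigma|$, both this group and $\widetilde H_i(L';\Z)$ vanish.
By the exact sequence of the pair, so does $\widetilde H_i(L'\setminus I;\Z)$.
\end{proof}

\begin{proposition}\label{prop:free}
If $M$ is a pullback from the simplex, then $H^{q+1}(M;\Z_{q\tau})$ is torsion-free for every $q\ge0$.
\end{proposition}

\begin{proof}
Let $j\in[m]$, and let $\omega$ be the color class of $j$.
Then $j$ is an isolated vertex of $K_\omega$, so $f_{\{j\},\omega}$ is a cocycle by \eqref{eq:d}.
Thus $v_j$ lifts to $H^1(M;\Z_\tau)$.
Since $\Z_\tau^{\otimes q}\cong\Z_{q\tau}$ and the $v_j$ generate $A$, the reduction $H^q(M;\Z_{q\tau})\to A^q$ is onto.
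The Bockstein $A^q\to H^{q+1}(M;\Z_{q\tau})$ is therefore zero, and the target has no element of order $2$.

By Lemma~\ref{lem:twisted}\eqref{t3} and \eqref{eq:coset}, it remains to show that $\widetilde H^q(K_\omega;\Z)$ is torsion-free when $\omega=c^{-1}(\chi)$ and $|\chi|\equiv q\pmod2$.
If $|\chi|\le q$, then $\dim K_\omega<q$ and the group vanishes.
Otherwise $|\chi|\ge q+2$.
The complex $K$ has depth at least $n$, and $K_\omega$ arises from it by deleting $n+1-|\chi|$ color classes.
By Lemma~\ref{lem:depth}, $K_\omega$ has depth at least $|\chi|-1\ge q+1$.
Hence $\widetilde H_{q-1}(K_\omega;\Z)=0$, and $\widetilde H^q(K_\omega;\Z)$ is torsion-free by the universal coefficient theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
Proposition~\ref{prop:free} gives \eqref{m1}$\Rightarrow$\eqref{m2}.
By Lemma~\ref{lem:twisted}\eqref{t2}, condition \eqref{m5} says that $H^{q+1}(M;\Z_\alpha)$ has no element of order $2$, so \eqref{m2}$\Rightarrow$\eqref{m5}$\Rightarrow$\eqref{m3}.
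Lemma~\ref{lem:twisted}\eqref{t1} gives \eqref{m3}$\Rightarrow$\eqref{m4}, and Theorem~\ref{thm:Sq} gives \eqref{m4}$\Rightarrow$\eqref{m1}.

For the corollary, take $\alpha=0$ and $q=j-1$.
Condition \eqref{m1} then says that $M$ is a pullback from the simplex and that $j$ is odd or $\tau=0$.
\end{proof}

\begin{example}
The range of $q$ cannot be enlarged.
Every small cover satisfies \eqref{m2} for $(q,\alpha)=(0,0)$ and for $(q,\alpha)=(n-1,w_1(M))$.

Nor is it enough for $K$ to be Cohen--Macaulay, or even shellable.
Let $K$ consist of two facets forming a mixed wall.
Then $M$ is not a pullback from the simplex, but it is a disk bundle over a circle, so $H^*(M;\Z)$ is torsion-free.
\end{example}

\section{The rank of the first Steenrod square}\label{sec:rank}

By Lemma~\ref{lem:twisted}\eqref{t1}, $\nu^{q+1}(M)$ is the rank of $\Sq^1$ on $A^q$.
Fix a linear map $\phi\colon A^n\to\Z_2$.
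For disjoint $P,Q\subset[m]$, let $r_q(P,Q)$ be the rank of the bilinear form
\begin{equation}\label{eq:form}
(x,y)\longmapsto\phi\bigl(\Sq^1(x)\,y\bigr)\qquad\text{on}\qquad v_PA^{q-|P|}\times v_QA^{n-1-q-|Q|},
\end{equation}
where $A^i=0$ for $i<0$.
Then $\nu^{q+1}(M)\ge r_q(\emptyset,\emptyset)$, and $r_q(P,Q)$ does not increase when $P$ or $Q$ is enlarged.
It vanishes if $|P|+|Q|\ge n$.
It also vanishes if $P\cup Q\notin K$, because $\Sq^1(v_Px)$ is divisible by $v_P$.

For a ridge $\rho$, put
\[
S_\phi(\rho)=\{u\in\rho\mid\phi(v_\rho v_u)=1\}.
\]
For $T\subset\rho$ we have $\Sq^1(v_T)v_{\rho\setminus T}=v_\rho\ell_T$, and hence
\begin{equation}\label{eq:ridge}
r_q(T,\rho\setminus T)=
\begin{cases}
1&\text{if $|T|=q$ and $|T\cap S_\phi(\rho)|$ is odd},\\
0&\text{otherwise}.
\end{cases}
\end{equation}

Fix also a set $J$ of degrees.
Let $\Sigma$ be the collection of all sets $P\cup Q$, with $P$ and $Q$ disjoint, such that $r_q(P,Q)>0$ for some $q\in J$.
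By the above, $\Sigma$ is closed under taking subsets, and its members are faces of $K$ with at most $n-1$ vertices.
Let $k\geq1$ be such that every missing face of $K$ has at most $k+1$ vertices.

\begin{lemma}\label{lem:branch}
Let $\sigma\in\Sigma$ with $|\sigma|<n-1$.
There is a set $N\subset[m]\setminus\sigma$ with $2\le|N|\le k+1$ such that $\sigma\cup N\notin\Sigma$, but $\sigma\cup(N\setminus\{u\})\in\Sigma$ for every $u\in N$.
If $k=1$, then moreover $\sigma\cup N\notin K$.
\end{lemma}

\begin{proof}
Let $W=\{u\notin\sigma\mid\sigma\cup\{u\}\in\Sigma\}$.
We claim that $\sigma\cup W\notin K$.
Suppose otherwise, and choose $q\in J$ and a partition $\sigma=P\sqcup Q$ with $r_q(P,Q)>0$.
One of the degrees $q-|P|$ and $n-1-q-|Q|$ is positive.
If the first one is, then \eqref{eq:span} gives
\[
v_PA^{q-|P|}=\sum_{u\notin\sigma\cup W}v_{P\cup\{u\}}A^{q-|P|-1}.
\]
So $r_q(P\cup\{u\},Q)>0$ for some $u\notin\sigma\cup W$, contrary to the definition of $W$.
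If the second one is, argue in the same way with $Q$.
This proves the claim.

Hence $\sigma\cup W$ contains a missing face $F$, and $\sigma\cup F\notin\Sigma$.
Let $N$ be a minimal subset of $F\setminus\sigma$ with $\sigma\cup N\notin\Sigma$.
Since $\sigma\in\Sigma$ and $N\subset W$, we have $|N|\ge2$.
If $k=1$, this forces $N=F$.
\end{proof}

\begin{lemma}\label{lem:triangular}
Let $\sigma=P\sqcup Q$, and let $N$ be a set of $l+1$ vertices disjoint from $\sigma$.
Suppose that $r_q(P',Q')=0$ for every partition $\sigma\cup N=P'\sqcup Q'$.
Then
\[
r_q(P,Q)\ \ge\ \frac1{l+1}\sum_{u\in N}\ \sum_{U\sqcup V=N\setminus\{u\}}\binom l{|U|}^{-1}r_q(P\cup U,\,Q\cup V).
\]
\end{lemma}

\begin{proof}
Choose an ordering $u_0,\dots,u_l$ of $N$, and put
\[
P_j=P\cup\{u_0,\dots,u_{j-1}\},\qquad Q_j=Q\cup\{u_{j+1},\dots,u_l\},
\]
\[
X_j=v_{P_j}A^{q-|P_j|},\qquad Y_j=v_{Q_j}A^{n-1-q-|Q_j|}.
\]
Pull the form \eqref{eq:form} back to $\bigoplus_{j=0}^lX_j\times\bigoplus_{i=0}^lY_i$ along the two sum maps.
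The new form has rank at most $r_q(P,Q)$.
If $j>i$, then $X_j\subset X_{i+1}$, and $X_{i+1}$ pairs trivially with $Y_i$ because $P_{i+1}\sqcup Q_i=\sigma\cup N$.
So the new form is block triangular, and
\[
r_q(P,Q)\ge\sum_{j=0}^l r_q(P_j,Q_j).
\]
Now average over all $(l+1)!$ orderings.
Given $u\in N$ and $U\subset N\setminus\{u\}$, the set of predecessors of $u$ equals $U$ in exactly $|U|!\,(l-|U|)!$ of them.
\end{proof}

For a partition $\pi$ of a set $\sigma$ into blocks, and for $T\subset\sigma$, define
\[
w_\pi(T)=\prod_{B\in\pi}\binom{|B|}{|T\cap B|}^{-1}.
\]

\begin{proposition}\label{prop:descent}
Suppose that $\Sigma$ contains a ridge.
There is a probability distribution on the pairs $(\rho,\pi)$, where $\rho\in\Sigma$ is a ridge and $\pi$ is a partition of $\rho$ into blocks of size at most $k$, such that
\begin{equation}\label{eq:descent}
\nu^{q+1}(M)\ \ge\ \E\Biggl[\ \sum_{\substack{T\subset\rho,\ |T|=q\\ |T\cap S_\phi(\rho)|\ \mathrm{odd}}}w_\pi(T)\Biggr]
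\end{equation}
for all $q\in J$.
If $k=1$, then \eqref{eq:descent} holds for all $q$.
\end{proposition}

\begin{proof}
We build $(\sigma,\pi)$ by a random process, starting from $\sigma=\emptyset\in\Sigma$.
As long as $|\sigma|<n-1$, take $N$ as in Lemma~\ref{lem:branch}, choose $u\in N$ uniformly at random, and add $N\setminus\{u\}$ to $\sigma$ as a new block.
The set $\sigma$ grows strictly and stays in $\Sigma$, so the process ends at a ridge in $\Sigma$.
It does not depend on $q$.

Put
\[
R_q(\sigma,\pi)=\sum_{P\subset\sigma}w_\pi(P)\,r_q(P,\sigma\setminus P).
\]
At each step, the hypothesis of Lemma~\ref{lem:triangular} holds for $q\in J$, because $\sigma\cup N\notin\Sigma$.
If $k=1$, it holds for all $q$, because $\sigma\cup N\notin K$.
Multiplying the inequality of that lemma by $w_\pi(P)$ and summing over $P\subset\sigma$ gives
\[
R_q(\sigma,\pi)\ \ge\ \frac1{|N|}\sum_{u\in N}R_q\bigl(\sigma\cup(N\setminus\{u\}),\ \pi\cup\{N\setminus\{u\}\}\bigr).
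\]
So the expected value of $R_q$ never increases.
The initial value is $r_q(\emptyset,\emptyset)\le\nu^{q+1}(M)$.
By \eqref{eq:ridge}, the final value is the sum in \eqref{eq:descent}.
\end{proof}

Suppose now that $M$ is not a pullback from the simplex.
Choose a mixed wall $(\rho_0,S_0,g_0)$, and let $\phi$ be given by Lemma~\ref{lem:functional}, so that $S_\phi(\rho_0)=S_0$.
Let $J$ be the set of even integers.
A subset $S\subset\rho$ has odd intersection with some even subset of $\rho$ if and only if $\emptyset\ne S\ne\rho$.
So by \eqref{eq:ridge},
\begin{equation}\label{eq:mixed}
\text{a ridge $\rho$ lies in $\Sigma$ if and only if }\emptyset\ne S_\phi(\rho)\ne\rho.
\end{equation}
In particular $\rho_0\in\Sigma$, and Proposition~\ref{prop:descent} applies.
We keep these choices in the next two proofs.

\begin{proof}[Proof of Theorem~\ref{thm:flag}]
Here $k=1$, so all weights $w_\pi(T)$ equal $1$.
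The sum in \eqref{eq:descent} is therefore $\kappa_q(a)$, where $a=|S_\phi(\rho)|$, and $1\le a\le n-2$ by \eqref{eq:mixed}.
Letting $p_a$ be the probability that $|S_\phi(\rho)|=a$, we obtain the main inequality and \eqref{f1}.
Parts \eqref{f2} and \eqref{f3} follow from
\[
\kappa_2(a)=a(n-1-a)\ge n-2,\qquad \sum_{q\ \mathrm{even}}\kappa_q(a)=2^{a-1}\,2^{n-2-a}=2^{n-3}.
\]
By Example~\ref{ex:Klein}, $M_1$ attains \eqref{f2} and \eqref{f3}, and a suitable $M_a$ attains \eqref{f1}.

It remains to estimate $\kappa_q(a)$.
Let $S\subset\rho$ have $a$ elements, and pick $u\in S$ and $u'\in\rho\setminus S$.
For each $(q-1)$-subset $T_0$ of $\rho\setminus\{u,u'\}$, exactly one of $T_0\cup\{u\}$ and $T_0\cup\{u'\}$ has odd intersection with $S$.
Hence $\kappa_q(a)\ge\binom{n-3}{q-1}$.
Finally, $2\kappa_q(a)=\binom{n-1}q-\mathcal K_q(a)$, where
\[
\mathcal K_q(a)=\sum_i(-1)^i\binom ai\binom{n-1-a}{q-i}
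\]
is a Krawtchouk polynomial.
Dumer and Kapralova~\cite[Corollary~10]{DK} proved that $|\mathcal K_q(a)|\le|\mathcal K_q(1)|$ whenever $1\le a\le n-2$ and $2q\ne n-1$; see also~\cite[Theorem~1.2]{BCIM}.
If $2q<n-1$, then $\mathcal K_q(1)=\binom{n-2}q-\binom{n-2}{q-1}>0$, so $\kappa_q(a)\ge\kappa_q(1)=\binom{n-2}{q-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:missing}]
Fix a pair $(\rho,\pi)$ as in Proposition~\ref{prop:descent}, and put $S=S_\phi(\rho)$ and $S'=\rho\setminus S$.
Both sets are nonempty by \eqref{eq:mixed}.
Summing over even $q$, the quantity inside the expectation in \eqref{eq:descent} becomes
\[
Z=\frac14\sum_{T\subset\rho}w_\pi(T)\bigl(1-(-1)^{|T\cap S|}\bigr)\bigl(1-(-1)^{|T\cap S'|}\bigr).
\]
It suffices to show that $Z\ge\frac19(k+1)^s(r+1)$.

Let $\epsilon(i)=\int_0^1(1-2t)^i\,dt$, which is $\frac1{i+1}$ for even $i$ and $0$ for odd $i$.
For a block $B$ with $l$ elements, the identity $\binom lj^{-1}=(l+1)\int_0^1t^j(1-t)^{l-j}\,dt$ gives, for every $X\subset\rho$,
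\[
\sum_{U\subset B}\binom l{|U|}^{-1}(-1)^{|U\cap X|}=(l+1)\,\epsilon(|X\cap B|).
\]
Put $\Pi=\prod_{B\in\pi}(|B|+1)$ and $\epsilon_X=\prod_{B\in\pi}\epsilon(|X\cap B|)$.
Multiplying over the blocks, we get $\sum_Tw_\pi(T)(-1)^{|T\cap X|}=\Pi\,\epsilon_X$.
Since $\epsilon(i+i')\ge\epsilon(i)\epsilon(i')$, we have $\epsilon_\rho\ge\epsilon_S\,\epsilon_{S'}$.
Also $\epsilon_X\le\frac13$ for nonempty $X$.
Therefore
\[
Z=\frac\Pi4\,(1-\epsilon_S-\epsilon_{S'}+\epsilon_\rho)\ \ge\ \frac\Pi4\,(1-\epsilon_S)(1-\epsilon_{S'})\ \ge\ \frac\Pi9 .
\]
If two blocks have sizes $0<l\le l'<k$, changing these sizes to $l-1$ and $l'+1$ decreases $\Pi$.
So $\Pi$ is smallest when all blocks but at most one have size $k$, and $\Pi\ge(k+1)^s(r+1)$.
Optimality is shown in Example~\ref{ex:product}.
\end{proof}

The method also applies to the pullbacks themselves, and it makes the criterion of~\cite{CCP} quantitative.

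\begin{corollary}
Let $K$ be flag.
Then $H^*(M;\Z)$ either is torsion-free or has at least $2^{n-2}$ summands $\Z_2$.
If $M$ is a pullback from the simplex but not from the linear model, then $\nu^{q+1}(M)\ge\binom{n-1}q$ for every odd $q$.
Both bounds are attained by $M_{n-1}$.
\end{corollary}

\begin{proof}
Suppose that $M$ is a pullback from the simplex with $\tau\ne0$.
By Lemmas~\ref{lem:functional} and~\ref{lem:walls}\eqref{w2}, there are $\phi$ and a ridge $\rho_0$ with $\phi(v_{\rho_0}\tau)=1$.
By \eqref{eq:tau}, every $S_\phi(\rho)$ is $\emptyset$ or $\rho$, and $S_\phi(\rho_0)=\rho_0$.
For $J=\{1\}$, the ridges in $\Sigma$ are those with $S_\phi(\rho)=\rho$.
Proposition~\ref{prop:descent} now gives $\nu^{q+1}(M)\ge\kappa_q(n-1)$, which is $\binom{n-1}q$ for odd $q$.

Since $\sum_q\kappa_q(a)=2^{n-2}$ for $1\le a\le n-1$, the first assertion follows from this, Theorem~\ref{thm:flag} and Proposition~\ref{prop:free}.
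\end{proof}

\begin{example}\label{ex:Klein}
Let $K$ be the boundary of the cross-polytope, with missing faces $\{j,j'\}$ for $j\in[n]$.
For $1\le a\le n-1$, put $\lambda(j)=\lambda(j')=e_j$ for $j<n$, and
\[
\lambda(n)=e_n,\qquad\lambda(n')=e_1+\dots+e_a+e_n .
\]
The resulting small cover is $M_a$.
It is a pullback from the simplex only for $a=n-1$.
In $A$ we have $v_j^2=v_jv_n$ for $j\le a$ and $v_j^2=0$ for $a<j\le n$, and the $v_T$ with $T\subset[n]$ form a basis.
Thus $\Sq^1v_T=v_{T\cup\{n\}}$ if $n\notin T$ and $|T\cap[a]|$ is odd, and $\Sq^1v_T=0$ otherwise.
So $\nu^{q+1}(M_a)=\kappa_q(a)$.
\end{example}

\begin{example}\label{ex:product}
Let $2\le k\le n-1$ and $n-1=sk+r$ with $0\le r<k$, and consider
\[
M=(\RP^k)^s\times\RP^r\times S^1 .
\]
The complex $K$ is a join of boundaries of simplices, and its missing faces have at most $k+1$ vertices.
The image of $\lambda$ contains $k+1\le n$ distinct linearly dependent vectors, so $M$ is not a pullback from the simplex.
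As $\Sq^1\Sq^1=0$, we have
\[
\sum_j\nu^j(M)\le\tfrac12\dim A=(k+1)^s(r+1).
\]
Together with $M_1$ for $k=1$, this proves the last assertion of Theorem~\ref{thm:missing}.

For $k=n-1$ we get $M=\RP^{n-1}\times S^1$, which has $\nu^j(M)=1$ for all $2\le j\le n-1$.
Hence, without a hypothesis on the missing faces, the single summand in Corollary~\ref{cor:main} is best possible.
\end{example}

\end{document}
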